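# The Non-Sequential Additive Logic of Chu Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu spaces are a model of linear logic with a mathematical life of their own. For the multiplicative connectives, their uniform or *logical* elements are known to be, up to observation, exactly the denotations of proofs. The corresponding question for the additive connectives has remained open.

We answer it negatively, over every alphabet with at least two letters. We classify the logical elements of all first-order implications: they come from partitions of the input's possible choices into boxes, whether or not a sequential procedure can find the right box. In particular, some unprovable formulas have logical elements.

We then show that the discrepancy is large. On this fragment the existence of a logical element is NEXPTIME-complete, whereas provability is in PSPACE. Moreover, no finite set of valid first-order axioms restores completeness, even with cut. The proof uses an orthogonality that records which inputs can tell two executions apart.

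## I. Introduction

A *Chu space* is a matrix with entries in a fixed alphabet. Its rows are indexed by points and its columns by states. Chu spaces arose in the study of $\ast$-autonomous categories [1], and Lafont and Streicher proposed them as a model of linear logic [2]. Sets, topological spaces, vector spaces and coherence spaces can all be presented as Chu spaces, and linear negation is simply transposition.

A model is *fully complete* [3] if its uniform elements all come from proofs. Most fully complete models are built with this goal in mind, so it is remarkable that Chu spaces come close to it. Devarajan, Hughes, Plotkin and Pratt [4], [5] take uniformity to mean invariance under binary logical relations. They prove that over a two-letter alphabet the logical elements of a multiplicative formula, compared on coherence spaces, are in bijection with its cut-free proof nets [5]. They leave the additives for further study.

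Additives bring a new constraint, namely *sequentiality*: a proof makes its choices one after the other, and each choice depends only on what came before. Coherence spaces are known to miss this constraint [6]. Chu morphisms are more tightly constrained than cliques, since they are total functions with total adjoints. Is that enough to make them sequential? If it is not, can the missing principles be added to the logic?

**Contributions.** We study *first-order* implications $A\multimap T$, where $A$ is built from atoms with $\otimes,\oplus,\&$ and $T$ is built from atoms with $\otimes,\oplus$. We determine all their logical elements (Theorem 1). It follows that Chu spaces are not fully complete for multiplicative-additive linear logic (MALL), and that they are not complete for provability either (Theorem 2).

The smallest counterexample we give is a version of Berry's Gustave function, so one might hope that a single new principle would suffice. We give two obstructions. First, validity in Chu spaces is NEXPTIME-complete on the first-order fragment (Theorem 3). Unless PSPACE = NEXPTIME, this excludes every calculus with proof search as efficient as that of MALL. Second, and unconditionally, no finite set of valid first-order axiom schemes yields all valid first-order implications (Theorem 4).

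**Outline.** Section II presents the model, the basic example and related work. Section III classifies first-order logical elements. Section IV establishes the two obstructions. Routine semantic invariants are checked in the Appendix.

## II. Chu Spaces, Uniformity, Sequentiality

### A. The Chu Model

*1) Formulas and proofs.* MALL formulas are built from literals $a,a^\perp$ with $\otimes$, ⅋, $\oplus$ and $\&$, without units. Negation is defined by De Morgan duality, and $F\multimap G$ abbreviates $(F\otimes G^\perp)^\perp$. We use the one-sided sequent calculus [7], with cut and with identity axioms $\vdash F^\perp,F$.

*2) Chu spaces.* Fix an alphabet $K\supseteq\{0,1\}$. A **Chu space** $\mathcal A$ has a set of points $\mathcal A^+$, a set of states $\mathcal A^-$, and a pairing $\langle-,-\rangle:\mathcal A^+\times\mathcal A^-\to K$. The **row** of a point $a$ is $\langle a,-\rangle$, and the **column** of a state $\xi$ is $\langle-,\xi\rangle$. A **morphism** $\mathcal A\to\mathcal B$ consists of maps $f^+:\mathcal A^+\to\mathcal B^+$ and $f^-:\mathcal B^-\to\mathcal A^-$ with $\langle f^+a,\xi\rangle=\langle a,f^-\xi\rangle$.

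The dual $\mathcal A^\perp$ exchanges points and states. The sum $\mathcal A\oplus\mathcal B$ has points $\mathcal A^++\mathcal B^+$ and states $\mathcal A^-\times\mathcal B^-$, with the evident pairing. The tensor $\mathcal A\otimes\mathcal B$ has points $\mathcal A^+\times\mathcal B^+$. Its states are the pairs of maps $h:\mathcal A^+\to\mathcal B^-$ and $k:\mathcal B^+\to\mathcal A^-$ such that
$$\langle b,h(a)\rangle=\langle a,k(b)\rangle ,$$
and this common value is the pairing. The other connectives are obtained by duality. Thus a valuation $\rho$ of the atoms gives a Chu space $F(\rho)$ for each formula $F$, and the points of $(F\multimap G)(\rho)$ are the morphisms $F(\rho)\to G(\rho)$.

*3) Logical elements.* A **relation** $R$ between two Chu spaces consists of a relation on points and a relation on states, such that related points paired with related states give equal values. Relations lift through the connectives:

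- $R^\perp$ exchanges the two components.
- $R\oplus S$ relates points that lie on the same side and are related there. It relates states componentwise.
- $R\otimes S$ relates points componentwise. It relates $(h,k)$ to $(h',k')$ when $h,h'$ send related points to related states, and so do $k,k'$.

The multiplicative clauses follow [4], and the additive clause is the usual one for sums and products.

**Definition 1.** A **logical element** of $F$ is a family of points $\theta_\rho\in F(\rho)^+$ such that $F(R)$ relates $\theta_\rho$ to $\theta_{\rho'}$ for every choice $R$ of relations between $\rho(a)$ and $\rho'(a)$. We call $F$ **valid** if it has a logical element.

As in [5], two families are identified when they have the same rows at every valuation.

### B. Choices That Need Not Be Read

Consider the hypothesis $(p_0\oplus p_1)\mathbin{\&}p_*$. A proof may either read a bit $b$ and receive $p_b$, or decline to read it and receive $p_*$. It must decide before it sees the bit. A point of the corresponding Chu space, by contrast, contains the bit together with both resources.

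Let us put $n$ such hypotheses side by side, with values in a finite set $Q$. A word $c\in(Q\cup\{*\})^n$ **covers** $x\in Q^n$ if $c_i\in\{x_i,*\}$ for all $i$. For a nonempty set $I$ of words, set
$$E_i=\Big(\bigoplus_{v\in Q}p_{i,v}\Big)\mathbin{\&}p_{i,*},\qquad T_I=\bigoplus_{c\in I}\ \bigotimes_{i=1}^n p_{i,c_i},\qquad \Phi_I=E_1\otimes\dots\otimes E_n\multimap T_I .$$
We call $I$ **exact** if every $x\in Q^n$ is covered by exactly one of its words.

**Example 1.** For $Q=\{0,1\}$ and $n=3$, the set
$$G=\{\,01{*},\ \ {*}01,\ \ 1{*}0,\ \ 000,\ \ 111\,\}$$
is exact. Each position is read in some word and left unread in another.

**Proposition 1.** *The formula $\Phi_G$ is not provable in MALL.*

*Proof.* Otherwise, by invertibility of ⅋ and cut elimination, $\vdash E_1^\perp,E_2^\perp,E_3^\perp,T_G$ has a cut-free proof. Its last rule must be a $\oplus$ rule. We show that the premise of that rule is not even a classical tautology.

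For $x\in\{0,1\}^3$, make exactly the atoms $p_{i,x_i}$ and $p_{i,*}$ true. Then all $E_i$ are true, and the only true summand of $T_G$ is the word covering $x$. If the rule discards summands of $T_G$, choose $x$ covered by one of them. If it discards a side of $E_i$, choose $x$ whose word uses that side, and make the atoms of that side false. In both cases the premise is false. ∎

### C. Full Completeness for Additives, and Other Related Work

*1) Sequential models.* The first three words of $G$ form the pattern of Berry's Gustave function [8]. Its role as an obstruction to full completeness in coherence spaces is well known; see [6, §1.1]. Abramsky and Melliès exclude it with concurrent games [9]. Blute, Hamano and Scott [6] exclude it with Ehrhard's hypercoherences [10]. The orthogonality of Section IV-B refines the hypercoherence test so that it tolerates small non-sequential patterns while still detecting a large one.

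*2) Proof nets.* Hughes and van Glabbeek [11] describe MALL proofs as sets of linkings. Their *resolution condition* requires exactly one linking for each family of choices by the environment. The nets of Section III are first-order sets of linkings satisfying this condition. Nothing plays the role of their toggling condition, which ensures sequentiality.

*3) Subcube partitions.* Exact sets of binary words are studied as subcube partitions, and $G$ is a standard example [12]. The same pattern underlies the classical process without causal order described by Baumeler and Wolf [13]; see [14] for the general connection between such processes and product bases.

## III. First-Order Logical Elements

We now show that Chu spaces see the exactness of $G$ and ignore its lack of a first move.

### A. Profiles, Slices and Nets

An **input formula** is built from atoms with $\otimes,\oplus,\&$. An **output formula** is built from atoms with $\otimes,\oplus$. A **first-order implication** is a formula $A\multimap T$ with $A$ an input formula and $T$ an output formula.

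We use two kinds of rooted subtrees of the syntax tree of an input formula.

- A **profile** keeps one side of each $\oplus$ that it reaches, and both sides of each $\otimes$ and $\&$.
- A **slice** keeps one side of each $\oplus$ and $\&$ that it reaches, and both sides of each $\otimes$.

For an output formula the two notions coincide. We write $\mathrm{Lv}(-)$ for the set of leaves, that is, occurrences of atoms. A slice is determined by its leaves.

A point of $A(\rho)$ is a pair $(x,p)$, where $x$ is a profile and $p$ assigns a point of $\rho(a)$ to each leaf of $x$ labelled $a$. Related points have the same profile.

The **box** $[s]$ of a slice $s$ is the set of profiles containing it. Two slices **clash** if both reach some $\oplus$ and keep different sides of it. The union of two slices that do not clash extends to a profile. Hence boxes are nonempty, and
$$[s]\cap[s']=\emptyset\quad\Longleftrightarrow\quad s\text{ and }s'\text{ clash}.\tag{1}$$

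**Definition 2.** A **partition** of $A$ is a set $\Pi$ of slices such that every profile lies in the box of exactly one of them. A **net** on $A\multimap T$ is a partition $\Pi$ of $A$ together with, for each $s\in\Pi$, a slice $t_s$ of $T$ and a label-preserving bijection $\lambda_s:\mathrm{Lv}(t_s)\to\mathrm{Lv}(s)$.

**Example 2.** The profiles of $E_1\otimes\dots\otimes E_n$ are the elements of $Q^n$, and its slices are the words. If $I$ is exact, it defines a net on $\Phi_I$.

### B. From Nets to Logical Elements

A net has an obvious action on points:
$$\theta^+_\rho(x,p)=(t_s,\ p\circ\lambda_s)\qquad\text{for }x\in[s].\tag{2}$$
The work lies in finding an adjoint. Let $A_s$ be the tensor of atoms obtained from $s$ by erasing its additive nodes. A point $a$ of $A(\rho)$ with profile in $[s]$ restricts to a point $a|_s$ of $A_s(\rho)$.

**Lemma 1.** *Let $\Pi$ be a partition of $A$. To each family $\xi=(\xi_s)_{s\in\Pi}$ of states of the spaces $A_s(\rho)$ one can assign a state $\mathrm{gl}_\Pi(\xi)$ of $A(\rho)$ such that*
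$$\langle a,\mathrm{gl}_\Pi(\xi)\rangle=\langle a|_s,\xi_s\rangle\qquad\text{whenever the profile of $a$ is in }[s].$$
*Related families are sent to related states.*

*Proof.* We use induction on $A$. For an atom there is one slice, and we return its state. For $B\oplus C$, the partition consists of a partition of each side, and we pair the two glued states.

For $B\mathbin{\&}C$, slices on different sides do not clash. By (1), $\Pi$ therefore lies on one side, and it is a partition of that side. We inject the state glued there.

For $B\otimes C$, write $\xi_{(s,t)}=(h_{s,t},k_{s,t})$. Let $b$ be a point of $B(\rho)$ with profile $x$, and put
$$\Pi_x=\{t\mid (s,t)\in\Pi\text{ for some }s\text{ with }x\in[s]\}.$$
This is a partition of $C$. Each $t\in\Pi_x$ comes from a unique $s$, since $[t]$ is nonempty. Define
$$h(b)=\mathrm{gl}_{\Pi_x}\big((h_{s,t}(b|_s))_{t\in\Pi_x}\big),$$
and define $k$ symmetrically. If the profile of $(b,c)$ lies in the box of $(s,t)\in\Pi$, the induction hypothesis gives
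$$\langle c,h(b)\rangle=\langle c|_t,h_{s,t}(b|_s)\rangle=\langle b|_s,k_{s,t}(c|_t)\rangle=\langle b,k(c)\rangle .$$
So $(h,k)$ is a state with the required column.

Preservation of relations follows by the same induction. In the tensor case, related points have the same profile, so they select the same $\Pi_x$ and have related restrictions. ∎

**Proposition 2.** *Every net defines a logical element whose action on points is (2).*

*Proof.* A state $\xi$ of $T(\rho)$ restricts to a state of $T_{t_s}(\rho)$. At a sum we project. At a tensor we precompose $h,k$ with the inclusions of points and postcompose them with the restrictions of states. Both operations preserve relations.

By currying, a state of an iterated tensor of $\mathcal A_1,\dots,\mathcal A_m$ is a family of maps $\prod_{i\ne j}\mathcal A_i^+\to\mathcal A_j^-$ which all induce the same function to $K$. Two such states are related exactly when these maps preserve relatedness. This description is independent of bracketing and order, so $\lambda_s$ transports the restricted state to a state $\xi_s$ of $A_s(\rho)$.

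Put $\theta_\rho^-(\xi)=\mathrm{gl}_\Pi((\xi_s)_s)$. By Lemma 1 it is adjoint to (2) and preserves relations. The map (2) clearly preserves them too. ∎

The argument applies unchanged to logical relations of any arity.

### C. From Logical Elements to Nets

*1) Naturality.* The converse needs much less than logicality. Input formulas are covariant functors of the valuation. Call a family of morphisms $\theta_\rho:A(\rho)\to T(\rho)$ **natural** if
$$\theta^+_{\rho'}\circ A(f)^+=T(f)^+\circ\theta^+_\rho$$
for all morphisms of valuations $f:\rho\to\rho'$. Logical elements are natural: the graph of $f$ is a relation, and its lifting through an input formula $B$ is, on points, the graph of $B(f)^+$.

**Lemma 2.** *Let $\theta$ be natural. For each profile $x$ of $A$ there are a slice $t_x$ of $T$ and a label-preserving map $\lambda_x:\mathrm{Lv}(t_x)\to\mathrm{Lv}(x)$ such that $\theta^+_\rho(x,p)=(t_x,p\circ\lambda_x)$ for all $\rho$ and $p$.*

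*Proof.* Let $L_a$ be the set of leaves of $x$ labelled $a$. Let $\rho_x(a)$ have points $L_a$ and states $K^{L_a}$, paired by evaluation. Define $(t_x,\lambda_x)=\theta^+_{\rho_x}(x,\mathrm{id})$.

Any point $(x,p)$ of $A(\rho)$ gives a morphism $\rho_x\to\rho$, which sends a leaf $l$ to $p_l$ and a state $\xi$ to $l\mapsto\langle p_l,\xi\rangle$. This morphism carries $(x,\mathrm{id})$ to $(x,p)$, so naturality gives the claim. ∎

*2) A parity test.* So far $\theta$ could duplicate resources, discard them, or inspect the whole profile. We exclude this using the existence of the adjoint at one valuation. Let $\mathcal P$ have points $\{0,1\}$ and states $\{0,1\}$, paired by addition modulo $2$. (A parity test is also used in [5], for a different purpose.) Write $B(\mathcal P)$ for the interpretation of $B$ with all atoms sent to $\mathcal P$.

**Lemma 3.** *Let $B$ be an input formula. Suppose that a state of $B(\mathcal P)$ has column*
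$$(x,p)\longmapsto \gamma(x)+\sum_{l\in L(x)}p_l \pmod 2,$$
*where $L(x)\subseteq\mathrm{Lv}(x)$. Then each $L(x)$ is the set of leaves of a slice $s$ with $x\in[s]$, and both $L$ and $\gamma$ are constant on $[s]$.*

*Proof.* The column determines $L$ and $\gamma$. We use induction on $B$. The atomic case is immediate, and a sum is treated one side at a time. A state of $B_1\mathbin{\&}B_2$ is a state of one side. Its column ignores the other side, and the induction hypothesis applies.

For $B_1\otimes B_2$, write $L(x,y)=L_1(x,y)\sqcup L_2(x,y)$. Fixing a point $(x,p)$ of $B_1(\mathcal P)$ leaves a column of $B_2(\mathcal P)$ of the stated form. Its set of leaves is $L_2(x,y)$ and its constant term is
$$\gamma(x,y)+\sum_{l\in L_1(x,y)}p_l .$$
By induction, $L_2(x,y)=\mathrm{Lv}(t)$ for a slice $t$ with $y\in[t]$, and neither $L_2$ nor the constant term changes as $y$ moves in $[t]$. The slice $t$ does not depend on $p$. Since $p$ is arbitrary, $L_1$ and $\gamma$ do not change either.

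Symmetrically, $L_1(x,y)=\mathrm{Lv}(s)$ with $x\in[s]$, and nothing changes as $x$ moves in $[s]$. Moving first $y$ and then $x$ shows that $L$ and $\gamma$ are constant on $[s]\times[t]$. ∎

**Proposition 3.** *Every natural family acts on points by (2) for some net. This net is determined by the rows of the family.*

*Proof.* Let $N$ be the set of all leaves of $T$. Send every atom to the $\&$ of $N$ copies of $\mathcal P$, whose points are the vectors in $\{0,1\}^N$, and call this valuation $\rho$. There is a state $\xi$ of $T(\rho)$ with column
$$(t,p)\longmapsto\sum_{m\in\mathrm{Lv}(t)}p_m(m).$$
Indeed, an induction shows that for each subformula of $T$ the analogous sum, plus any constant, is a column.

Now $A(\rho)=A'(\mathcal P)$, where $A'$ replaces each leaf $l$ of $A$ by a $\&$ of leaves $(l,m)$ for $m\in N$. The profiles of $A'$ are those of $A$. A slice of $A'$ is a slice $s$ of $A$ together with a function $\mathrm{Lv}(s)\to N$, and its box is $[s]$.

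By Lemma 2, the state $\theta^-_\rho(\xi)$ has a column as in Lemma 3, with
$$L(x)=\{(\lambda_x(m),m)\mid m\in\mathrm{Lv}(t_x)\}.$$
So $L(x)$ is the graph of a function on $\mathrm{Lv}(s_x)$, for a slice $s_x$ with $x\in[s_x]$. This says that $\lambda_x$ is a bijection onto $\mathrm{Lv}(s_x)$.

The set $L(x)$ determines $s_x$, $t_x$ and $\lambda_x$, and it is constant on $[s_x]$. If $z\in[s_x]\cap[s_y]$, then $s_x=s_z=s_y$. Hence the slices $s_x$ form a partition, and we have a net. The function $L$, and with it the net, can be read from the values $\langle\theta_\rho^+(x,p),\xi\rangle$. ∎

### D. The Classification

The row of a morphism depends only on its action on points. Propositions 2 and 3 therefore combine as follows.

**Theorem 1.** *Over any alphabet with at least two letters, the logical elements of a first-order implication are in bijection with its nets. The same holds for its natural families.*

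With Example 2 and Proposition 1, this answers our first question.

**Theorem 2.** *Over any alphabet with at least two letters, $\Phi_G$ is valid and unprovable. Hence Chu spaces are not fully complete for MALL.*

The result does not depend on the precise notion of uniformity. On first-order implications, dinatural families and families invariant under relations of all arities are both classified by nets.

## IV. The Extent of the Incompleteness

We turn to the second question, whether MALL can be extended to match the model.

### A. The Complexity of Validity

*1) A two-player problem.* An instance consists of a number $m$ in unary, a finite set $C$, and Boolean formulas $\varphi_{c,d}(u,v)$ for $c,d\in C$, where $u,v\in\{0,1\}^m$. It asks whether there are functions $f,g:\{0,1\}^m\to C$ such that
$$\varphi_{f(u),g(v)}(u,v)\quad\text{holds for all }u,v.\tag{3}$$

This problem is NEXPTIME-hard, by a standard encoding of tilings. Given tiles $C$, horizontal and vertical constraints, a corner tile and $r$ in unary, it is NEXPTIME-complete to decide whether the square of side $2^r$ can be tiled [15]. Let $u,v$ range over its positions. Let $\varphi_{c,d}$ say that $c=d$ if $u=v$, that $(c,d)$ obeys the relevant constraint if $v$ is the right or upper neighbour of $u$, and that $c$ is the corner tile if $u$ is the origin. These formulas have polynomial size, and (3) says that $f=g$ is a tiling.

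We assume that the formulas are in negation normal form and mention every variable. Our plan is to use the pattern $G$ to force each player's answer to be independent of the other's question.

*2) The input formula.* For each literal occurrence $o$ in the formulas, take fresh atoms $r_{o,0}$ and $r_{o,1}$. For each Boolean variable $z$, put
$$Z_z=\Big(\bigotimes_o r_{o,0}\Big)\oplus\Big(\bigotimes_o r_{o,1}\Big),$$
where $o$ ranges over the occurrences of $z$. Let $U_1$ and $U_2$ be the tensors of the $Z_z$ over the variables of $u$ and of $v$ respectively. Set $A=A_1\otimes A_2\otimes A_3$, where
$$A_i=\Big(U_i\otimes\mathop{\&}_{c\in C}(p_{i,c,0}\oplus p_{i,c,1})\Big)\mathbin{\&}p_{i,*}\quad(i=1,2),\qquad A_3=(p_{3,0}\oplus p_{3,1})\mathbin{\&}p_{3,*}.$$

A profile of $A$ is a tuple $(u,\tau_1;\,v,\tau_2;\,b_3)$ with $\tau_i:C\to\{0,1\}$. A slice of $A_1$ is either $*$, whose box contains every profile, or a triple $(u,c,b)$, whose box fixes $u$ and requires $\tau_1(c)=b$. The same holds for $A_2$. Forgetting questions and answers, each slice of $A$ has a **type** in $\{0,1,*\}^3$.

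*3) The output formula.* Call a slice of $A$ **allowed** if its type is in $G$ and, in case it has the form $(u,c,0;\,v,d,1;\,*)$, the formula $\varphi_{c,d}(u,v)$ holds. We build $T$ so that a slice of $A$ has the same atoms as some slice of $T$ exactly when it is allowed.

For a subformula $\psi$, let $D(\psi)$ be the tensor of $r_{o,0}\oplus r_{o,1}$ over the occurrences $o$ in $\psi$. For an occurrence $o$, let $Y(o)$ be $r_{o,1}$ if the literal is positive and $r_{o,0}$ if it is negative. Put
$$Y(\psi\wedge\chi)=Y(\psi)\otimes Y(\chi),\qquad Y(\psi\vee\chi)=\big(Y(\psi)\otimes D(\chi)\big)\oplus\big(D(\psi)\otimes Y(\chi)\big).$$
By induction, the atom sets of the slices of $Y(\psi)$ are exactly the assignments to the occurrences in $\psi$ that satisfy $\psi$. The size of $Y(\psi)$ is quadratic.

Let $Y_{c,d}$ be the tensor of $Y(\varphi_{c,d})$ with all $D(\varphi_{c',d'})$ for $(c',d')\neq(c,d)$. For $i=1,2$, let $D_i$ be the tensor of $r_{o,0}\oplus r_{o,1}$ over the occurrences used in $U_i$, and let $B_{i,b}=D_i\otimes\bigoplus_c p_{i,c,b}$. Then
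$$\begin{aligned}T={}&\bigoplus_{c,d}\big(Y_{c,d}\otimes p_{1,c,0}\otimes p_{2,d,1}\otimes p_{3,*}\big)\ \oplus\ (p_{1,*}\otimes B_{2,0}\otimes p_{3,1})\ \oplus\ (B_{1,1}\otimes p_{2,*}\otimes p_{3,0})\\&\oplus\ (B_{1,0}\otimes B_{2,0}\otimes p_{3,0})\ \oplus\ (B_{1,1}\otimes B_{2,1}\otimes p_{3,1})\end{aligned}$$
has the required property and polynomial size. By Theorem 1, $A\multimap T$ is valid exactly when $A$ has a partition into allowed slices.

**Lemma 4.** *Such a partition exists if and only if (3) has a solution.*

*Proof.* Given a solution $f,g$, take all slices with type in $G$ whose answers, where present, are $c=f(u)$ and $d=g(v)$. They are allowed. A profile lies in the box of such a slice exactly when the questions match and the type covers $(\tau_1(f(u)),\tau_2(g(v)),b_3)$. Since $G$ is exact, there is exactly one such slice.

Conversely, let $\Pi$ be a partition into allowed slices. Fix $u$ and consider a profile with question $u$, $\tau_1\equiv1$, $\tau_2\equiv0$ and $b_3=0$. Its slice must have type $1{*}0$. So we can choose $f(u)$, and similarly $g(v)$, such that $\Pi$ contains
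$$s_u=(u,f(u),1;\ *;\ 0)\qquad\text{and}\qquad s'_v=(*;\ v,g(v),0;\ 1).$$
Next consider a profile with questions $u,v$, with $\tau_1\equiv0$ and $\tau_2\equiv1$. Its slice has the form $s=(u,c,0;\,v,d,1;\,*)$, so $\varphi_{c,d}(u,v)$ holds. By (1), $s$ clashes with $s_u$, which is possible only if $c=f(u)$. It also clashes with $s'_v$, which forces $d=g(v)$. ∎

**Theorem 3.** *Validity of first-order implications is NEXPTIME-complete. In particular, validity of MALL formulas is NEXPTIME-hard.*

*Proof.* Hardness follows from Lemma 4. For membership, a formula has at most exponentially many slices and profiles, so a net can be guessed and checked in exponential time. ∎

Provability in MALL is PSPACE-complete [16]. More generally, derivability is in PSPACE for any calculus with finitely many rules, checkable in polynomial time, whose premises are shorter than their conclusions. *Unless PSPACE = NEXPTIME, no such calculus is sound and complete for Chu spaces.*

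### B. An Infinite Hierarchy of Axioms

The complexity argument does not exclude a system with extra axioms and a cut rule that cannot be eliminated. Given a set $\mathcal S$ of valid first-order implications, an **$\mathcal S$-derivation** uses the rules of MALL, including cut, and the axioms
$$\vdash A[\sigma]^\perp,\ T[\sigma]\qquad\text{for }(A\multimap T)\in\mathcal S,$$
where $\sigma$ substitutes arbitrary MALL formulas for atoms. The **width** of $A\multimap T$ is $w(A)$, where $w(a)=0$ and
$$w(B\otimes C)=w(B)+w(C),\quad w(B\oplus C)=\max(w(B),w(C)),\quad w(B\mathbin{\&}C)=\max(1,w(B),w(C)).$$

For the rest of the section, suppose that all members of $\mathcal S$ have width at most $k$, and fix a net for each. We construct a valid implication with no $\mathcal S$-derivation.

*1) A tightly connected partition.* Take $n\ge3$ with $n>2k$, a prime $q>n$, and $Q=\mathbb F_q$. Write $[n]=\{1,\dots,n\}$ and $\bar S=[n]\setminus S$. Define
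$$h(x)=\sum_{i=1}^n x_i\,(1,i,i^2)\in\mathbb F_q^3,\qquad \ell_i=\{(\mu,\ \mu i,\ \mu i^2+i)\mid\mu\in\mathbb F_q\}.$$
The lines $\ell_i$ are pairwise disjoint. Indeed, at a common point of $\ell_i$ and $\ell_j$ with $i\ne j$, the first two coordinates force $\mu=0$, and the third then forces $i=j$.

The condition $h(x)\in\ell_i$ does not depend on $x_i$. Let $\mathrm{wd}(x)$ be $x$ with its $i$-th entry replaced by $*$ if $h(x)\in\ell_i$, and let $\mathrm{wd}(x)=x$ if there is no such $i$. Then
$$I=\{\mathrm{wd}(x)\mid x\in Q^n\}$$
is exact, so $\Phi_I$ is valid. Any three of the vectors $(1,i,i^2)$ form a basis, so $h$ is onto. Hence each position is $*$ in some word of $I$ and is read in another.

Two words **agree on** $S\subseteq[n]$ if no position in $S$ carries two different elements of $Q$. Distinct words of $I$ do not agree on $[n]$. Ignoring any three positions, however, connects them all.

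**Lemma 5.** *If $|S|\ge3$, the graph on $I$ joining words that agree on $\bar S$ is connected.*

*Proof.* If $x$ and $y$ differ only on $S$, then $\mathrm{wd}(x)$ and $\mathrm{wd}(y)$ agree on $\bar S$. Now suppose that $x$ and $y$ differ only at one position $i\notin S$. Change $x$ on $S$ to get $x'$ with $h(x')\in\ell_i$, and make the same change to $y$ to get $y'$. Then $\mathrm{wd}(x')=\mathrm{wd}(y')$, so $\mathrm{wd}(x)$ and $\mathrm{wd}(y)$ are connected. These two kinds of moves connect $Q^n$. ∎

*2) Derivations as sets of slices.* We use the coherence semantics [7] in which every atom has one token. The **web** $|F|=|F^\perp|$ is a singleton for a literal, a product for a multiplicative connective, and a disjoint union for an additive one. It carries a reflexive symmetric relation $\sim_F$:

- In $F\otimes G$, two pairs are coherent if both components are.
- In $F\oplus G$, two elements are coherent if they lie on the same side and are coherent there.
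- We have $e\sim_{F^\perp}e'$ exactly when $e=e'$ or $e\not\sim_Fe'$.

An element of $|A[\sigma]|$ is a pair $(s,e)$, where $s$ is a slice of $A$ and $e$ picks an element of the substituted formula at each leaf of $s$. An induction on the input formula $A$ gives
$$s\text{ and }s'\text{ clash}\quad\Longrightarrow\quad(s,e)\not\sim_{A[\sigma]}(s',e').\tag{4}$$

A derivation $\delta$ of $\vdash F_1,\dots,F_m$ denotes a set $[\![\delta]\!]\subseteq|F_1|\times\dots\times|F_m|$. Identity is the diagonal, cut is relational composition, and $\otimes$ takes products. The rules for ⅋ and $\oplus$ rebracket and inject, and the rule for $\&$ takes the union of its two injected premises. An extra axiom denotes the set of all pairs $((s,e),(t_s,e\circ\lambda_s))$ with $s$ in the partition of its net.

**Lemma 6.** *Let $\delta$ be an $\mathcal S$-derivation of $\vdash F_1,\dots,F_m$.*

*(a) If $e,e'\in[\![\delta]\!]$ and $e_i\sim_{F_i^\perp}e_i'$ for all $i\ne j$, then $e_j\sim_{F_j}e'_j$.*

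*(b) If the conclusion is $\vdash E_1^\perp,\dots,E_n^\perp,T_I$, then $(c_1,\dots,c_n,c)\in[\![\delta]\!]$ for every $c\in I$.*

*Proof.* These follow from standard invariants, which the extra axioms also satisfy. See the Appendix. ∎

*3) The orthogonality.* We test a derivation on families of elements indexed by $I$, recording which positions each party may use to tell two indices apart. A family $t\in|F|^I$ is **$S$-coherent** in $F$ if $t_c\sim_Ft_d$ whenever $c$ and $d$ agree on $S$.

**Definition 3.** A **probe** of $F$ is a pair $(t,S)$ such that $t$ is $S$-coherent in $F$ and $\bar S$-coherent in $F^\perp$. For a set $U$ of probes of $F$, its **orthogonal** is the following set of probes of $F^\perp$:
$$U^\perp=\{(t,\bar S)\mid (t,S)\text{ is a probe of }F,\text{ and }t\text{ is constant or }(t,S)\notin U\}.$$

A constant family is a probe for every $S$. We have $U^{\perp\perp}=U$ exactly when $U$ contains all constant probes. In the manner of [17], we attach such a set $W(F)$ of **accepted** probes to each formula:

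- For a literal, all probes are accepted.
- A probe $((t,u),S)$ of $F\otimes G$ is accepted if $S=S_1\sqcup S_2$ for some $(t,S_1)\in W(F)$ and $(u,S_2)\in W(G)$.
- A probe of $F\oplus G$ is accepted if its family lies on one side and is accepted there.
- $W(F^\perp)=W(F)^\perp$.

Call a family in an additive formula **mixed** if it meets both sides. A mixed probe is never accepted at $\oplus$ and is always accepted at $\&$. At either connective, an unmixed probe is accepted exactly when it is accepted on its side.

**Proposition 4.** *Let $\delta$ be an $\mathcal S$-derivation of $\vdash F_1,\dots,F_m$. Let $(t_1,\dots,t_m)$ be an $I$-indexed family in $[\![\delta]\!]$, and let $[n]=S_1\sqcup\dots\sqcup S_m$. If $(t_i,S_i)\in W(F_i^\perp)$ for all $i$, then the family is constant.*

*Proof.* We use induction on $\delta$. For a context $\Gamma$, write $S_\Gamma$ for the union of its sets $S_i$.

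We first note what the induction hypothesis gives for a premise $\vdash\Gamma,F$. Suppose that a family in its denotation has accepted probes, with disjoint sets, on the duals of the formulas in $\Gamma$. Let $t$ be its component in $F$.

1. By Lemma 6(a), $t$ is $S_\Gamma$-coherent in $F$.
2. If $(t,S_\Gamma)$ is a probe, it is accepted. Otherwise $t$ is nonconstant and $(t,\overline{S_\Gamma})\in W(F^\perp)$, contrary to the induction hypothesis.
3. If $t$ is constant, so is the whole family, since $(t,\overline{S_\Gamma})\in W(F^\perp)$.

*Identity.* This is the definition of the orthogonal.

*Par and the additives.* For ⅋, the accepted probe of the dual tensor splits into two accepted probes, and the induction hypothesis applies. For $\oplus$, the family is unmixed by construction. For $\&$, it is unmixed because it is accepted at the dual $\oplus$. In both additive cases we pass to a single premise.

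*Cut.* Let the premises be $\vdash\Gamma,F$ and $\vdash\Delta,F^\perp$. Choose a witness $t_c\in|F|$ for each $c\in I$. By item 1 on both premises, $(t,S_\Gamma)$ is a probe. By item 2 it lies in $W(F)$, while $(t,S_\Delta)$ lies in $W(F^\perp)$. So $t$ is constant, and item 3 concludes.

*Tensor.* Let the premises be $\vdash\Gamma,F$ and $\vdash\Delta,G$, and let $((t,u),R)$ be the accepted probe of $(F\otimes G)^\perp$. By item 1, $t$ is $S_\Gamma$-coherent and $u$ is $S_\Delta$-coherent.

Suppose that $c,d$ agree on $\overline{S_\Gamma}=S_\Delta\cup R$. Then $u_c\sim_Gu_d$, and $(t_c,u_c)$ and $(t_d,u_d)$ are coherent in $(F\otimes G)^\perp$. If $t_c\sim_Ft_d$, these pairs are also coherent in $F\otimes G$, so they are equal. Hence $t_c\sim_{F^\perp}t_d$ in every case.

Thus $(t,S_\Gamma)$ is a probe, and likewise $(u,S_\Delta)$. Both are accepted by item 2, so $((t,u),\bar R)\in W(F\otimes G)$. Therefore $(t,u)$ is constant, and item 3 concludes.

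These cases already prove the proposition for derivations without extra axioms.

*An extra axiom.* We are given an accepted probe of $A[\sigma]$, with family $(s_c,e_c)_{c\in I}$, and the complementary accepted probe of $T[\sigma]^\perp$. Follow the first probe down the syntax tree of $A$. At a tensor, split it as acceptance prescribes. At an unmixed additive node, pass to its side. No mixed $\oplus$ can be met. Stop at the leaves and at the mixed $\&$-nodes, which we call $N_1,\dots,N_r$.

We have $r\le w(A)\le k$. The component at $N_j$ is $R_j$-coherent, for pairwise disjoint sets $R_j\subseteq[n]$.

Suppose that $r\ge1$. Enlarge $R_1$ so that the $R_j$ partition $[n]$, which preserves $R_1$-coherence. Since $n>2k$, some $R_j$ has at least three elements. Let $\chi(c)$ be the side that $s_c$ keeps at $N_j$.

If $\chi(c)\ne\chi(d)$, then $s_c$ and $s_d$ are distinct members of a partition, so they clash. They coincide outside the subformulas $N_i$, so the clash lies inside some $N_i$. We have $i\ne j$, since they keep different sides of $N_j$. By (4), $c$ and $d$ do not agree on $R_i\subseteq\overline{R_j}$.

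So $\chi$ takes equal values on words that agree on $\overline{R_j}$. By Lemma 5 it is constant, which contradicts the choice of $N_j$ as a mixed node.

Hence $r=0$, and all $s_c$ are one slice $s$. Erasing the unmixed additive nodes leaves accepted probes of $A_s[\sigma]$ and $T_{t_s}[\sigma]^\perp$. The sequent $\vdash A_s[\sigma]^\perp,T_{t_s}[\sigma]$ has a derivation from identities, $\otimes$ and ⅋ which permutes the factors along $\lambda_s$. Our family lies in its denotation. That derivation has no extra axioms, so the family is constant. ∎

*4) The separation.* It remains to exhibit a family that fails this test.

**Theorem 4.** *For every $k$ there is a valid first-order implication that cannot be derived in MALL, with cut, from the substitution instances of valid first-order implications of width at most $k$. In particular, no finite set of valid first-order axiom schemes makes MALL complete for Chu spaces.*

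*Proof.* Suppose that $\Phi_I$ has an $\mathcal S$-derivation. Using cut, we obtain one of $\vdash E_1^\perp,\dots,E_n^\perp,T_I$. By Lemma 6(b), its denotation contains the nonconstant family $c\mapsto(c_1,\dots,c_n,c)$.

The component $c\mapsto c_i$ is $\{i\}$-coherent in $E_i$. Two words that agree outside position $i$ are either equal or carry different elements of $Q$ at $i$. So this component is also $\overline{\{i\}}$-coherent in $E_i^\perp$. With the set $\{i\}$ it is therefore a mixed probe of the $\&$-formula $E_i$, and it is accepted.

The component $c\mapsto c$ is $\emptyset$-coherent in $T_I^\perp$, because distinct summands are incoherent in $T_I$. It is $[n]$-coherent in $T_I$, because words of $I$ that agree on $[n]$ are equal. With the set $[n]$ it is a mixed probe of the sum $T_I$, so it is not accepted there. With the empty set it is therefore accepted in $T_I^\perp$.

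The sets $\{1\},\dots,\{n\},\emptyset$ partition $[n]$, so this contradicts Proposition 4. ∎

## V. Conclusion

On first-order implications, uniformity in Chu spaces enforces that resources are used linearly and that exactly one case applies to each input. It does not enforce an order in which the cases are explored. This refutes full completeness for MALL, makes validity NEXPTIME-hard, and produces an infinite hierarchy of valid principles.

Two questions lie beyond these results. Theorem 4 allows arbitrary substitutions and cuts, but only first-order axiom schemes, so it does not exclude a finite axiomatization by higher-order schemes. We also give no upper bound on the complexity of validity for all of MALL. Both seem to call for an extension of Theorem 1 to higher types, whose multiplicative case is Open Problem 10.10 of [5].

## Appendix

### A. Coherence

We prove by induction on $\delta$ that if $e,e'\in[\![\delta]\!]$ and $e_i\sim_{F_i^\perp}e'_i$ for *all* $i$, then $e=e'$. This implies Lemma 6(a), since $e_j\not\sim_{F_j}e_j'$ would give both $e_j\sim_{F_j^\perp}e'_j$ and $e_j\ne e'_j$.

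Identity, ⅋ and $\oplus$ are immediate. For $\&$, coherence in the dual sum puts $e$ and $e'$ in the same premise.

For cut, Lemma 6(a) on the two premises makes the two witnesses coherent in both $F$ and $F^\perp$, so they are equal. For $\otimes$, it makes the principal components coherent in $F\otimes G$ as well as in its dual, so they are equal. In both cases the induction hypothesis concludes.

For an extra axiom, coherence in $A[\sigma]$ forces the two slices of the partition to coincide, by (1) and (4). It also forces coherence at every leaf. The two outputs are then coherent in $T[\sigma]$ as well as in its dual. So they are equal, and hence so are the inputs.

### B. Balance and Totality

An element of $|F|$ selects a set of literal occurrences of $F$. Every element of $[\![\delta]\!]$ is **balanced**: it selects each atom $a$ as often as $a^\perp$. For identities and extra axioms this holds by construction. The other rules preserve it, because at a cut the two copies of the witness contribute opposite counts.

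For totality we use non-uniform totality spaces; see [18]. For an upward closed family $\mathcal T$ of subsets of a web, let $\mathcal T^\perp$ consist of the subsets meeting all its members. Then $\mathcal T^{\perp\perp}=\mathcal T$, since the complement of any $u\notin\mathcal T$ lies in $\mathcal T^\perp$. We define families $\mathcal T(F)$ as follows.

- For a literal, the only member is the whole web.
- $\mathcal T(F\otimes G)$ consists of the supersets of products $u\times v$ with $u\in\mathcal T(F)$ and $v\in\mathcal T(G)$.
- $\mathcal T(F\oplus G)$ consists of the sets containing a member of $\mathcal T(F)$ or of $\mathcal T(G)$.
- $\mathcal T(F^\perp)=\mathcal T(F)^\perp$.

In particular, a set belongs to $\mathcal T(F\mathbin{\&}G)$ when its two parts belong to $\mathcal T(F)$ and $\mathcal T(G)$.

We claim that $[\![\delta]\!]$ meets every product $u_1\times\dots\times u_m$ with $u_i\in\mathcal T(F_i^\perp)$. Identity, ⅋ and the additive rules follow directly from the definitions.

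For a premise $\vdash\Gamma,F$, the induction hypothesis says that the image in $|F|$ of such a product over $\Gamma$ lies in $\mathcal T(F^\perp)^\perp=\mathcal T(F)$. For cut, we supply this image to the other premise. For $\otimes$, the product of the two images meets every member of $\mathcal T((F\otimes G)^\perp)$.

For an extra axiom, an induction on $A$ shows that each member of $\mathcal T(A[\sigma])$ contains a set
$$\{(s,e)\mid x\in[s]\text{ and }e_l\in u_l\text{ for all }l\in\mathrm{Lv}(s)\},$$
where $x$ is a profile and each $u_l$ belongs to $\mathcal T$ of the formula substituted at $l$. Take the slice $s$ of the partition with $x\in[s]$. The corresponding outputs form a member of $\mathcal T(T[\sigma])$, which meets every member of $\mathcal T(T[\sigma]^\perp)$. This proves the claim.

*Proof of Lemma 6(b).* Let $c\in I$, and choose $x\in Q^n$ covered by $c$. We have $\{x_i,*\}\in\mathcal T(E_i)$, and the whole web $I$ belongs to $\mathcal T(T_I^\perp)$. So $[\![\delta]\!]$ contains some $(e_1,\dots,e_n,d)$ with $e_i\in\{x_i,*\}$. Balance gives $e_i=d_i$ for all $i$. Hence $d$ covers $x$, and $d=c$ because $I$ is exact. ∎
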